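\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\D}{\mathcal D}
\newcommand{\Ss}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\Cc}{\mathcal C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}

\begin{document}

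\title[The Muckenhoupt--Wheeden problem at $p=1$]
{The Muckenhoupt--Wheeden problem at $p=1$ for the maximal operator and the Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 1977 Muckenhoupt and Wheeden asked which weights $w$ satisfy $\|wTf\|_{L^{1,\infty}}\le C\|fw\|_{L^1}$ when $T$ is the maximal operator or the Hilbert transform. We attach to every weight an index $\iota(w)\in[0,\infty]$, defined by a pointwise condition on the distribution of $w$ along chains of cubes. If $\iota(w)>1$, the inequality holds for the maximal operator and all Calder\'on--Zygmund operators. If $\iota(w)<1$, it fails for both the maximal operator and the Hilbert transform. More generally, $\iota(w)$ is the exact threshold for the inequalities in which $w^a$ is a multiplier and $w^{1-a}$ is a measure. This gives a necessary and sufficient condition, the same for both operators, for these inequalities to hold in any open range of exponents $a>0$. At $\iota(w)=1$ the inequality for the maximal operator can either hold or fail.
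\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the endpoint case of a problem of Muckenhoupt and Wheeden on weighted weak-type inequalities. We begin with its background; standard definitions are collected in Section~\ref{sec:prelim}. A weight is a measurable function with $0<w<\infty$ almost everywhere. It need not be locally integrable.

In the classical weak $(p,p)$ inequality the weight is a measure. For the maximal operator $M$ and the Hilbert transform $H$, that inequality holds exactly when $w\in A_p$. Muckenhoupt and Wheeden~\cite{MW} studied instead the \emph{multiplier weak-type inequality}
\begin{equation}\label{eq:mult}
|\{x\in\rn: w(x)^{\frac1p}|Tf(x)|>\lambda\}|\le \frac{C}{\lambda^p}\int_{\rn}|f|^pw\,dx .
\end{equation}
They proved it on the line for $M$ and $H$ when $w\in A_p$, and Cruz-Uribe, Martell and P\'erez~\cite{CMP} extended this to Calder\'on--Zygmund operators on $\rn$. Interest in \eqref{eq:mult} revived because it makes sense for matrix weights~\cite{CIMPR}. Quantitative bounds were obtained in~\cite{CIMPR} for $p=1$ and by Cruz-Uribe and Sweeting~\cite{CS} for $p>1$. The sharp dependence on the $A_p$ characteristic has since been determined; see~\cite{LLOR1,LLOR2,BYY,CL}.

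The question of which weights satisfy \eqref{eq:mult} is less well understood. The $A_p$ condition is not necessary: on the line, $|x|^{-1}$ is admissible at $p=1$ for both $M$ and $H$~\cite{MW}. Muckenhoupt and Wheeden posed the problem of describing the admissible weights, and Sweeting~\cite{Sw} solved it for $M$ when $p>1$. The case $p=1$ has remained open for both operators; see~\cite{Sw} and~\cite[Section~4.6]{WZ}. Given a cube $Q$ and $t\ge0$, put
\[
m_Q=\essinf_Q w,\qquad \theta_Q(t)=\sup_{s\ge t}\ s\,\frac{|\{x\in Q:w(x)>s\}|}{|Q|}.
\]
We write $w\in A_1^*$ if $\theta_Q(0)\le Cm_Q$ for all $Q$. It was shown in~\cite{MW} that this condition is necessary when $p=1$. So the admissible weights lie between $A_1$ and $A_1^*$.

To locate them we place \eqref{eq:mult} in a scale. For $a>0$ consider
\begin{equation}\tag{$W_a$}\label{eq:Wa}
\int_{\{w^a|Tf|>\lambda\}}w^{1-a}\,dx\le\frac C\lambda\int_{\rn}|f|w\,dx,
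\qquad f\in L^\infty_c,\quad \lambda>0 .
\end{equation}
The Muckenhoupt--Wheeden inequality at $p=1$ is $(W_1)$, and $a=0$ would give the classical one. These inequalities arise in interpolation with change of measure (see~\cite{Sw}). They are mixed inequalities in the sense of Sawyer~\cite{Saw}, and they are known to hold for $w\in A_1$~\cite{CMP,LOP}.

Our condition bounds sums of the quantities that $A_1^*$ bounds one at a time. Let $\D(R)$ be the set of dyadic subcubes of a cube $R$, and let $R_t=\{x\in R:w(x)\le t\}$.

\begin{definition}\label{def:B}
Given $a>0$, we say that $w\in\B_a$ if $w\in A_1^*$ and there is a constant $B$ with the following property. For every cube $R$ and $t>0$ there is a measurable function $h:R_t\to\mathbb R$ such that, for almost every $y\in R_t$,
\begin{equation}\label{eq:B}
\sum_{i=1}^r\theta_{Q_i}(2^{k_i}t)\le Bt
\end{equation}
whenever $y\in Q_1\subsetneq\dots\subsetneq Q_r$ are cubes in $\D(R)$, $1\le k_1<\dots<k_r$ are integers, and
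\begin{equation}\label{eq:dens}
|\{z\in Q_i\cap R_t:h(z)\ge h(y)\}|\ge 2^{-ak_i}|Q_i|,\qquad 1\le i\le r.
\end{equation}
The classes $\B_a$ decrease as $a$ increases. The \emph{index} of $w$ is $\iota(w)=\sup\{a:w\in\B_a\}$, where $\sup\emptyset=0$.
\end{definition}

The function $h$ ranks the points of $R_t$, and points of high rank are tested against fewer chains. Often $h$ can be constant. For instance, if $w\in A_1$, the reverse H\"older inequality gives $\theta_Q(2^kt)\le C2^{-\epsilon k}t$ when $m_Q\le t$, so $\iota(w)=\infty$. In Appendix~\ref{sec:example}, $-h$ is the distance to a Cantor set.

Our main result is that the index is the threshold for both operators.

\begin{theorem}\label{thm:main}
Let $w$ be a weight on $\rn$ and let $a>0$.
\begin{enumerate}
\item If $a<\iota(w)$, then \eqref{eq:Wa} holds for $M$ and for every Calder\'on--Zygmund operator.
\item If $a>\iota(w)$, then \eqref{eq:Wa} fails for $M$, and when $n=1$ it also fails for $H$.
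\end{enumerate}
Hence, for $0<b\le\infty$, the operator $M$ satisfies \eqref{eq:Wa} for all $0<a<b$ if and only if $\iota(w)\ge b$. When $n=1$ the same is true of $H$.
\end{theorem}

Taking $a=1$ settles the Muckenhoupt--Wheeden problem at $p=1$, for both $M$ and $H$, for every weight with $\iota(w)\ne1$. The theorem also shows that if either operator satisfies $(W_1)$, then every Calder\'on--Zygmund operator satisfies \eqref{eq:Wa} for $0<a<1$. Theorem~\ref{thm:main} follows at once from the next two results.

\begin{theorem}\label{thm:suff}
If $w\in\B_b$, then \eqref{eq:Wa} holds for every Calder\'on--Zygmund operator when $0<a<b$, and for $M$ when $0<a\le b$.
\end{theorem}

\begin{theorem}\label{thm:nec}
Suppose that $(W_b)$ holds for $M$, or that $n=1$ and $(W_b)$ holds for $H$. Then $w\in\B_a$ for all $0<a<b$.
\end{theorem}

For natural families of weights the index may take only the values $0$ and $\infty$, and then the answer is complete. Here is an example at the endpoint of the Coifman--Rochberg construction~\cite{CoR} of the $A_1$ weights $(M\nu)^\delta$, $0<\delta<1$.

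\begin{corollary}\label{cor:sing}
Let $\nu\neq0$ be a positive singular Radon measure such that $w=M\nu$ is finite almost everywhere. Then $(W_1)$ holds for $M$ if and only if
\begin{equation}\label{eq:pot}
\int_{\rn}\frac{d\nu(x)}{|x-y|^n}\le C\,M\nu(y)\qquad\text{for almost every }y.
\end{equation}
When $n=1$ the same is true of $H$. If \eqref{eq:pot} holds, then $\iota(w)=\infty$.
\end{corollary}

A point mass gives the weight $|x|^{-n}$. Hausdorff measure on an unbounded Ahlfors regular set $K$ of dimension $s<n$ satisfies \eqref{eq:pot} and gives $w\approx\dist(\cdot,K)^{s-n}$. In general, however, the threshold can be anywhere.

\begin{theorem}\label{thm:ex}
For every $\gamma\in(0,\infty)$ there is a weight on $\mathbb R$ with $\iota(w)=\gamma$. Among the weights with $\iota(w)=1$, there is one for which $M$ satisfies $(W_1)$ and one for which it does not.
\end{theorem}

\begin{remark}
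We do not have a pointwise criterion on the borderline $\iota(w)=1$. For $M$, Remark~\ref{rem:sets} gives a test on sets that is valid there too; for $H$ we leave this case open. We also do not prove Theorem~\ref{thm:nec} for the Riesz transforms when $n\ge2$.
\end{remark}

The harder result is Theorem~\ref{thm:nec}. We first test the operator on a random subset of a given set. This defeats the cancellation in $H$ and yields a packing inequality for trees of cubes of small height. We then show that if most points of a set violate \eqref{eq:B}, their chains can be assembled into one such tree. The function $h$ is obtained by repeatedly removing the points that satisfy \eqref{eq:B}. This last step is modelled on the degeneracy ordering of a graph~\cite{MB}.

Section~\ref{sec:prelim} contains the facts we need about sparse operators and $A_1^*$. Theorems~\ref{thm:suff} and~\ref{thm:nec} are proved in Sections~\ref{sec:suff} and~\ref{sec:nec}, and Corollary~\ref{cor:sing} in Section~\ref{sec:cor}. The examples are constructed in Appendix~\ref{sec:example}.

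\section{Preliminaries}\label{sec:prelim}

Cubes are half-open, with sides parallel to the axes, and $\avg f_Q$ is the average of $f$ on $Q$. Implicit constants may depend on $n$, $a$, $b$, the operator, and the constants in the hypotheses on $w$. They never depend on cubes, sets or functions.

\subsection*{Operators}
We let $Mf(x)=\sup_{Q\ni x}\avg{|f|}_Q$ and $Hf(x)=\frac1\pi\,\mathrm{p.v.}\int\frac{f(y)}{x-y}\,dy$. A Calder\'on--Zygmund operator is an $L^2$ bounded operator whose kernel satisfies the standard size and H\"older estimates.

There are $3^n$ dyadic grids such that every cube lies in a cube of comparable size from one of them~\cite{LN}. A family $\Ss$ in a dyadic grid is sparse if its cubes contain pairwise disjoint sets $E_Q$ with $|E_Q|\ge c_n|Q|$. Put $\mathcal A_\Ss f=\sum_{Q\in\Ss}\avg f_Q\chi_Q$. We use the sparse domination theorem~\cite{CR,LN}.

\begin{prop}\label{prop:sparse}
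Let $T$ be $M$ or a Calder\'on--Zygmund operator, and let $f\in L^\infty_c$. There are sparse families $\Ss_1,\dots,\Ss_{3^n}$ such that $|Tf|\le C(n,T)\sum_j\mathcal A_{\Ss_j}|f|$ almost everywhere.
\end{prop}

Call a finite family $\Ss$ of dyadic cubes \emph{$b$-thin} if, for each $Q\in\Ss$, the members of $\Ss$ strictly inside $Q$ cover a set of measure at most $2^{-b-2}|Q|$. Subfamilies of $b$-thin families are $b$-thin. In a finite sparse family, the cubes $r$ generations below $Q$ have total measure at most $|Q|/(c_nr)$. Sorting the generations modulo a large $r$ therefore splits the family into $C(n,b)$ families that are $b$-thin.

\subsection*{Weights}
For $w\in A_1^*$, let $A$ be the best constant in $\theta_Q(0)\le Am_Q$. Then $A\ge1$ and $0<m_Q<\infty$, and
\begin{equation}\label{eq:half}
|\{x\in Q:w(x)\le 2Am_Q\}|\ge|Q|/2 .
\end{equation}
Put $d\mu_a=w^{1-a}dx$ and
\[
\Theta(U,t)=\sup_{s\ge t}\,s\,|U\cap\{w>s\}| .
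\]
Thus $\Theta(Q,t)=|Q|\theta_Q(t)$. The function $\Theta$ is subadditive in $U$ and nonincreasing in $t$.

\begin{lemma}\label{lem:mu}
Let $w\in A_1^*$ and $a>0$.
\begin{enumerate}
\item For every measurable $U$ and $t>0$, $\mu_a(U\cap\{w>t\})\lesssim t^{-a}\Theta(U,t)$. In particular, $\mu_a(Q)\lesssim m_Q^{1-a}|Q|$.
\item Let $s\ge m_Q$ and $U\subset Q$. Suppose that every $P\in\D(Q)$ with $m_P>s$ is either contained in $U$ or disjoint from $U$. Then
\[
\mu_a(U\cap\{w>s\})\gtrsim s^{-a}\,\Theta(U,2As).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the part of $U$ where $2^jt<w\le2^{j+1}t$ has $\mu_a$-measure at most $C(2^jt)^{-a}\Theta(U,t)$. Sum over $j\ge0$. For the second assertion take $t=m_Q/2$.

For (2), let $\mathcal P$ consist of the maximal $P\in\D(Q)$ with $m_P>s$. The parent $\widehat P$ of such a cube has $m_{\widehat P}\le s$, so $m_P|P|\le\Theta(\widehat P,0)\le 2^nAs|P|$. Hence $m_P\approx s$, and \eqref{eq:half} gives $\mu_a(P)\gtrsim s^{1-a}|P|$.

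Almost every point of $Q\cap\{w>2As\}$ lies in a cube $P'\in\D(Q)$ in which this set has density greater than $1/2$. Then $Am_{P'}\ge\theta_{P'}(0)>As$. So $\mathcal P$ covers $Q\cap\{w>2As\}$ up to a null set, and
\[
\Theta(U,2As)\le\sum_{P\in\mathcal P,\,P\subset U}Am_P|P|\lesssim s^a\sum_{P\in\mathcal P,\,P\subset U}\mu_a(P)\le s^a\mu_a(U\cap\{w>s\}).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:suff}}\label{sec:suff}

We first turn the pointwise condition into a packing inequality for sets. The way thinness is used below goes back to Domingo-Salazar, Lacey and Rey~\cite{DLR}.

\begin{lemma}\label{lem:pack}
Let $w\in\B_b$, let $E\subset R_t$, and let $\Ss\subset\D(R)$ be $b$-thin. Suppose that for $Q\in\Ss$ we have $\delta_Q:=|E\cap Q|/|Q|>0$ and $t_Q\ge2t(2/\delta_Q)^{1/b}$. Then
\[
\sum_{Q\in\Ss}\theta_Q(t_Q)|E\cap Q|\le4Bt|E| .
\]
\end{lemma}

\begin{proof}
Let $h$ be the function given by the condition $\B_b$. Let $k_Q$ be the least integer with $2^{-bk_Q}\le\delta_Q/2$. Then $k_Q\ge1$ and $2^{k_Q}t\le t_Q$. Fix a median of $h$ on $E\cap Q$. Let $G_Q$ be the set of $y\in E\cap Q$ such that
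\begin{itemize}
\item[(i)] $h(y)$ is at most this median;
\item[(ii)] $\delta_{Q'}\ge2^b\delta_Q$ for every $Q'\in\Ss$ with $y\in Q'\subsetneq Q$.
\end{itemize}
Condition (i) holds on at least half of $E\cap Q$. Summing over the maximal cubes $Q'\subsetneq Q$ of $\Ss$ with $\delta_{Q'}<2^b\delta_Q$, we see that (ii) fails on a subset of $E\cap Q$ of measure at most $2^b\delta_Q2^{-b-2}|Q|=|E\cap Q|/4$. So $|G_Q|\ge|E\cap Q|/4$.

Fix $y\in E$. The cubes $Q$ with $y\in G_Q$ form a chain. By (ii), $k_Q$ is strictly increasing along it. By (i),
\[
|\{z\in Q\cap R_t:h(z)\ge h(y)\}|\ge\tfrac12\delta_Q|Q|\ge2^{-bk_Q}|Q|.
\]
Hence $\sum_Q\theta_Q(t_Q)\chi_{G_Q}\le Bt$ almost everywhere on $E$. Now integrate over $E$.
\end{proof}

Next we replace a function by a sequence of sets, one for each size of $m_Q$.

\begin{lemma}\label{lem:sets}
Let $w\in A_1^*$, $a,\epsilon>0$ and $f\ge0$. Let $\Ss\subset\D(R)$ be a finite family with $\avg f_Qm_Q^a\le\epsilon$ for all $Q\in\Ss$. For $l\in\mathbb Z$ put $\Ss_l=\{Q\in\Ss:2^l\le m_Q<2^{l+1}\}$ and $\tau_l=4A2^l$. There are sets $E_l\subset R_{\tau_l}$ such that
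\[
|E_l\cap Q|\ge\frac{2^{al}}{2\epsilon}\int_Qf\,dx\quad(Q\in\Ss_l),
\qquad
\sum_l2^{(1-a)l}|E_l|\le\frac1\epsilon\int_Rfw\,dx .
\]
\end{lemma}

\begin{proof}
Let $\kappa=2^{al}/(2\epsilon)$. For $Q\in\Ss_l$, \eqref{eq:half} gives $\kappa\int_Qf\le|Q|/2\le|Q\cap R_{\tau_l}|$. Go through $\Ss_l$ from the smallest cubes to the largest. At $Q$, enlarge the part of $Q\cap R_{\tau_l}$ chosen so far until it has measure exactly $\kappa\int_Qf$. By induction, the measure already chosen in $Q$ is at most this number, so the step is possible. The resulting set $E_l$ has the first property, and
\[
|E_l|=\kappa\int_{\bigcup\Ss_l}f\,dx\le\kappa\int_{R\cap\{w\ge2^l\}}f\,dx .
\]
The second property follows because $\sum_l2^l\chi_{\{w\ge2^l\}}\le2w$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $w\in\B_b$, $a>0$ and $0<\eta\le1$, and put $\epsilon=\eta\,2^{-a-2}(8A)^{-b}$. Let $f\ge0$, let $\Ss\subset\D(R)$ be $b$-thin, and let the numbers $t_Q>0$ satisfy
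\begin{equation}\label{eq:window}
\eta\,(m_Q/t_Q)^b\le\avg f_Q\,m_Q^a\le\epsilon,\qquad Q\in\Ss .
\end{equation}
Then $\sum_{Q\in\Ss}\theta_Q(t_Q)\int_Qf\,dx\le32AB\int_Rfw\,dx$.
\end{lemma}

\begin{proof}
Take the sets of Lemma~\ref{lem:sets}. For $Q\in\Ss_l$,
\[
\frac{|E_l\cap Q|}{|Q|}\ge\frac{\avg f_Qm_Q^a}{2^{a+1}\epsilon}\ge\frac{\eta}{2^{a+1}\epsilon}\Big(\frac{2^l}{t_Q}\Big)^b=2\Big(\frac{2\tau_l}{t_Q}\Big)^b .
\]
So Lemma~\ref{lem:pack} applies to $E_l$ and $\Ss_l$ with $t=\tau_l$. It gives
\[
\sum_{Q\in\Ss_l}\theta_Q(t_Q)\int_Qf\,dx\le2\epsilon\,2^{-al}\cdot4B\tau_l|E_l|=32AB\,\epsilon\,2^{(1-a)l}|E_l| .
\]
Now sum over $l$.
\end{proof}

\subsection*{The case $a<b$}
We apply Proposition~\ref{prop:sparse}, pass to finite families by monotone convergence, split them into $b$-thin families, and treat each maximal cube separately. It then suffices to show that
\[
N(f):=\sup_{\lambda>0}\lambda\,\mu_a(\{w^aF>\lambda\})\lesssim\int_Rfw\,dx,\qquad F=\mathcal A_\Ss f,
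\]
where $f\ge0$ is bounded, $\Ss\subset\D(R)$ is $b$-thin, and $\avg f_Q>0$ for $Q\in\Ss$. Since $F$ is bounded and supported in $R$, Lemma~\ref{lem:mu}(1) shows that $N(f)<\infty$.

Let $0<\eta\le1$, to be chosen later, and let $\epsilon$ be as in Lemma~\ref{lem:key}. Let $\Omega$ be the union of the cubes $Q\in\Ss$ with $\avg f_Qm_Q^a>\epsilon$. Summing over the maximal ones and using Lemma~\ref{lem:mu}(1), we get
\begin{equation}\label{eq:Omega}
\mu_a(\Omega)\lesssim\sum m_Q^{1-a}|Q|\le\frac1\epsilon\sum m_Q\int_Qf\,dx\le\frac1\epsilon\int_Rfw\,dx .
\end{equation}
For $Q\in\Ss$ put
\[
F_Q=\sum_{Q'\in\Ss,\ Q'\supseteq Q}\avg f_{Q'},\qquad t_Q=F_Q^{-1/a}.
\]
Let $\Ss'$ consist of the cubes in $\Ss$ with $\avg f_Qm_Q^a\le\epsilon$ and $F_Qm_Q^a\le3$.

Take $x\notin\Omega$ with $w(x)^aF(x)>2$. Ignoring a null set, we have $w(x)\ge m_Q$ whenever $x\in Q\in\Ss$. Let $Q_*$ be the largest cube of $\Ss$ containing $x$ with $w(x)^aF_{Q_*}>2$. Consider the cubes $Q\supseteq Q_*$ of $\Ss$ with $w(x)^aF_Q>1$, that is, with $w(x)>t_Q$. They belong to $\Ss'$, because
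\[
F_Qm_Q^a\le(F_Q-\avg f_Q)w(x)^a+\epsilon\le3 .
\]
Their averages $\avg f_Q$ add up to at least $F_{Q_*}-w(x)^{-a}\ge F_{Q_*}/2$, and each has $t_Q^a\ge1/F_{Q_*}$. Therefore
\[
\sum_{Q\in\Ss'}\avg f_Q\,t_Q^a\,\chi_{Q\cap\{w>t_Q\}}(x)\ge\frac12 .
\]
Integrating with respect to $\mu_a$ and applying Lemma~\ref{lem:mu}(1) gives
\begin{equation}\label{eq:layer}
\mu_a(\{w^aF>2\}\setminus\Omega)\lesssim\sum_{Q\in\Ss'}\theta_Q(t_Q)\int_Qf\,dx .
\end{equation}

By Lemma~\ref{lem:key}, the cubes of $\Ss'$ that satisfy \eqref{eq:window} contribute at most $32AB\int_Rfw$ to this sum. Each remaining cube has $\avg f_Qm_Q^a<\eta(F_Qm_Q^a)^{b/a}$, so
\[
\theta_Q(t_Q)\int_Qf\,dx\le A\eta\,(F_Qm_Q^a)^{b/a}\,m_Q^{1-a}|Q| .
\]
Let $E_Q'$ be the set of points of $Q$ that lie in no smaller cube of $\Ss$ and satisfy $m_Q\le w\le2Am_Q$. These sets are disjoint, and $|E_Q'|\ge|Q|/4$ by thinness and \eqref{eq:half}. On $E_Q'$ we have $F=F_Q$ and $w^aF\le3(2A)^a$. Since $b/a>1$, the remaining cubes contribute at most
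\[
C\eta\int_{\{w^aF\le3(2A)^a\}}(w^aF)^{b/a}\,d\mu_a\le C\eta N(f),
\]
with $C$ independent of $\eta$. Together with \eqref{eq:Omega} and \eqref{eq:layer}, this yields
\[
\mu_a(\{w^aF>2\})\le C\eta N(f)+C_\eta\int_Rfw\,dx .
\]
Apply this to $2f/\lambda$ and take the supremum over $\lambda$. We get $N(f)\le2C\eta N(f)+2C_\eta\int_Rfw$. For small $\eta$ the first term can be absorbed.

\subsection*{The maximal operator when $a=b$}
It is enough to bound the maximal operator of a finite family of cubes in $\D(R)$, uniformly in the family. Select principal cubes in this family, stopping each time the average of $f\ge0$ grows by a factor greater than $2^{a+2}$. They form an $a$-thin family $\Ss$, and the maximal function is at most $2^{a+2}\sup_{Q\in\Ss}\avg f_Q\chi_Q$. Discard the cubes with $\avg f_Q=0$.

Take $\eta=1$ and $t_Q=\avg f_Q^{-1/a}$, and define $\Omega$ as before. Every $Q\in\Ss$ that is not contained in $\Omega$ satisfies \eqref{eq:window}. By Lemma~\ref{lem:mu}(1), \eqref{eq:Omega} and Lemma~\ref{lem:key},
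\[
\mu_a\Big(\Big\{w^a\sup_{Q\in\Ss}\avg f_Q\chi_Q>1\Big\}\Big)\lesssim\mu_a(\Omega)+\sum_{Q\not\subset\Omega}\theta_Q(t_Q)\int_Qf\,dx\lesssim\int_Rfw\,dx .
\]
By homogeneity, this completes the proof of Theorem~\ref{thm:suff}.\qed

\begin{remark}\label{rem:sets}
Lemma~\ref{lem:sets} also gives an exact test in the spirit of Moon's theorem~\cite{Moon}: $M$ satisfies $(W_1)$ if and only if $w\in A_1^*$ and
\[
|\{wM\chi_E>t\}|\le C|E|\qquad\text{for all $t>0$ and all bounded }E\subset\{w\le t\}.
\]
Necessity follows from Lemma~\ref{lem:A1} below and the choice $f=\chi_E$. For sufficiency, take a finite family in $\D(R)$, $a=1$ and $\epsilon=1/(8A)$, and remove $\Omega$ as in \eqref{eq:Omega}. If $x$ lies in a remaining cube $Q\in\Ss_l$ and $w(x)\avg f_Q>1$, then $w(x)M\chi_{E_l}(x)>\tau_l$. These points form a set of measure at most $C\sum_l|E_l|\lesssim\int fw$.
\end{remark}

\section{Proof of Theorem~\ref{thm:nec}}\label{sec:nec}

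In this section $T=M$, or $n=1$ and $T=H$, and $T$ satisfies $(W_b)$. For $b=1$ the first lemma is due to Muckenhoupt and Wheeden~\cite{MW}.

\begin{lemma}\label{lem:A1}
The weight $w$ is in $A_1^*$.
\end{lemma}

\begin{proof}
Fix $Q$ and $m>m_Q$. There are arbitrarily small cubes $J\subset Q$ for which $S=J\cap\{w<m\}$ has positive measure. Let $f=\chi_S/|S|$. Then $\int fw\le m$, and $|Tf|\ge1/(\pi|Q|)$ on $Q\setminus J$. By $(W_b)$,
\[
\mu_b\big((Q\setminus J)\cap\{w>s\}\big)\lesssim s^{-b}m|Q| .
\]
Hence $|(Q\setminus J)\cap\{s<w\le2s\}|\lesssim m|Q|/s$. Let $|J|\to0$ and $m\to m_Q$, and then sum this estimate over the levels $2^js$, $j\ge0$.
\end{proof}

Neither $A$ nor the constant in $(W_b)$ changes when $w$ is replaced by $w/t$. So it suffices to verify Definition~\ref{def:B} for $t=1$. Fix a cube $R$. If $Q$ meets $R_1$ in positive measure, then $m_Q\le1$ and so $\theta_Q\le A$.

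\subsection*{A packing inequality for trees}
Given a finite family $\T\subset\D(R)$, the \emph{height} $d(Q)$ of $Q\in\T$ is the largest number of cubes in a chain in $\T$ whose largest member is $Q$.

\begin{lemma}\label{lem:tree}
There are constants $C_0,C_1\ge1$ with the following property. Let $E\subset R_1$, let $\T\subset\D(R)$ be finite, and let the numbers $t_Q>0$ satisfy
\begin{equation}\label{eq:tree}
t_Q^b\,|E\cap Q|\ge C_0\,2^{d(Q)}|Q|,\qquad Q\in\T .
\end{equation}
Then $\sum_{Q\in\T}\theta_Q(t_Q)|E\cap Q|\le C_1|E|$.
\end{lemma}

\begin{proof}
Let $C_0=48(2A)^b$ and $\delta_Q=|E\cap Q|/|Q|$. We may assume that $\T$ has a single maximal cube $Q_0$, that $E\subset Q_0$, and that equality holds in \eqref{eq:tree}.

Fix a dyadic generation finer than all cubes of $\T$. Its cubes that meet $E$ in positive measure will be called \emph{leaves}. Give them height $0$, and define $t_Q$ for them by equality in \eqref{eq:tree}. The \emph{children} of $Q\in\T$ are the maximal cubes, among the leaves and the members of $\T$, that lie strictly inside $Q$. They have smaller height than $Q$, and they cover $E\cap Q$ up to a null set.

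\smallskip
\emph{Step 1: splitting the cubes.}
List the children of $Q\in\T$, from left to right if $n=1$. Choose a child $Q^\circ$ such that the children before it contain at most half of $E\cap Q$, and so do the children after it. Partition $Q$ into three pieces $U^-$, $Q^\circ$, $U^+$. If $n=1$, then $U^\pm$ are the intervals on either side of $Q^\circ$. If $n>1$, then $U^-$ is the union of the earlier children and $U^+$ is the rest. A cube $P\in\D(Q)$ with $m_P>1$ contains no child, so it lies in a single piece. Thus Lemma~\ref{lem:mu}(2) applies to each piece for all $s\ge1$.

Call a piece \emph{heavy} if it contains more than $2/3$ of $E\cap Q$. Only $Q^\circ$ can be heavy. If it is, then $|Q^\circ|\le|Q|/2$ gives $\delta_{Q^\circ}\ge\frac43\delta_Q$, and hence $t_{Q^\circ}\le t_Q$. Among the pieces that are not heavy, let $U_Q$ maximize $\Theta(\cdot,t_Q)$. One of the other two pieces, call it $V_Q$, satisfies $|E\cap V_Q|\ge|E\cap Q|/6$. Put
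\[
X_Q=\Theta(Q,t_Q)\delta_Q=\theta_Q(t_Q)|E\cap Q|,\qquad Y_Q=\Theta(U_Q,t_Q)\delta_Q .
\]
Subadditivity of $\Theta$ gives $X_Q\le3Y_Q+\frac34X_{Q^\circ}$. The map $Q\mapsto Q^\circ$ is injective, and the sum of $X_Q$ over the leaves is at most $A|E|$. Therefore
\[
\sum_{Q\in\T}X_Q\le12\sum_{Q\in\T}Y_Q+3A|E| .
\]
It remains to show that $\sum_\T Y_Q\lesssim|E|$.

\smallskip
\emph{Step 2: a random test function.}
We use independent random variables with values in $\{0,1\}$. Each $Q\in\T$ has a variable $\xi_Q$ with mean $1/2$. Each child $Q'$ of $Q$ has a variable $\zeta_{Q'}$, with mean $2^{1+d(Q')-d(Q)}$ if $Q'\subset V_Q$ and mean $2^{d(Q')-d(Q)}$ otherwise.

Declare $Q_0$ \emph{alive}. A child $Q'$ of $Q$ is alive if $Q$ is alive, $\zeta_{Q'}=1$ and, in case $Q'\subset V_Q$, also $\xi_Q=1$. Then each cube $Q$ is alive with probability $2^{d(Q)-d(Q_0)}$. Let $g$ be the characteristic function of the part of $E$ covered by the leaves that are alive. Since $w\le1$ on $E$,
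\begin{equation}\label{eq:cost}
\EE\int gw\,dx\le2^{-d(Q_0)}|E| .
\end{equation}

For $Q\in\T$, let $g_Q$ be the function that $g\chi_{V_Q}$ would equal if $Q$ were alive and $\xi_Q=1$. It depends only on the variables of cubes contained in $V_Q$. Let $Z_Q=\avg{g_Q}_Q\in[0,1]$ and $s_Q=(8/Z_Q)^{1/b}\in(1,\infty]$. Then
\begin{equation}\label{eq:EZ}
\EE Z_Q=2^{1-d(Q)}\frac{|E\cap V_Q|}{|Q|}\ge\frac13\,2^{-d(Q)}\delta_Q .
\end{equation}

\smallskip
\emph{Step 3: the lower bound.}
For $x\in U_Q$, let $\mathcal E_Q(x)$ be the event that $Q$ is the smallest cube containing $x$ that is alive. It says that $Q$ is alive and that $\zeta_{Q'}=0$ for the child $Q'\subset U_Q$ containing $x$, if there is one. So it is independent of $(\xi_Q,g_Q)$, and its probability is at least $\frac122^{d(Q)-d(Q_0)}$. For fixed $x$ these events are pairwise disjoint.

Fix all the variables except $\xi_Q$, in such a way that $\mathcal E_Q(x)$ occurs. Changing $\xi_Q$ from $0$ to $1$ adds $g_Q$ to $g$. If $T=H$, then $V_Q$ lies on one side of $x$, so $|Hg_Q(x)|\ge Z_Q/\pi$. If $T=M$, then $Mg(x)\ge Z_Q$ when $\xi_Q=1$. In both cases $|Tg(x)|\ge Z_Q/8$ for at least one of the two values of $\xi_Q$. Consequently, for almost every $x$,
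\[
\PP\big(w(x)^b|Tg(x)|>1\big)\ge\frac14\sum_{Q\in\T}\chi_{U_Q}(x)\,2^{d(Q)-d(Q_0)}\,\PP\big(w(x)>s_Q\big).
\]
Integrate with respect to $\mu_b$. By $(W_b)$ and \eqref{eq:cost},
\begin{equation}\label{eq:avg}
\sum_{Q\in\T}2^{d(Q)}\,\EE\,\mu_b(U_Q\cap\{w>s_Q\})\lesssim|E| .
\end{equation}

Suppose that $Z_Q\ge\frac12\EE Z_Q$. Then \eqref{eq:EZ} gives $s_Q^b\le48\cdot2^{d(Q)}/\delta_Q$, so $2As_Q\le t_Q$ by the choice of $C_0$. Lemma~\ref{lem:mu}(2) now gives
\[
\mu_b(U_Q\cap\{w>s_Q\})\gtrsim Z_Q\,\Theta(U_Q,t_Q).
\]
The event $Z_Q\ge\frac12\EE Z_Q$ carries at least half of the expectation of $Z_Q$. By \eqref{eq:EZ}, the term of \eqref{eq:avg} indexed by $Q$ is therefore at least $cY_Q$.
\end{proof}

\subsection*{From chains to a tree}
Fix $0<a<b$. For measurable $E\subset R_1$ and $y\in R$, let
\[
D_E(y)=\sup\sum_{i=1}^r\theta_{Q_i}(2^{k_i}).
\]
The supremum is over all chains $y\in Q_1\subsetneq\dots\subsetneq Q_r$ in $\D(R)$ and integers $1\le k_1<\dots<k_r$ with $|E\cap Q_i|\ge2^{-ak_i}|Q_i|$. There are countably many chains, so $D_E$ is measurable.

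\begin{lemma}\label{lem:peel}
There is a constant $\Lambda$, independent of $R$ and $E$, such that
\[
|\{y\in E:D_E(y)>\Lambda\}|\le|E|/2 .
\]
\end{lemma}

We cannot apply Lemma~\ref{lem:tree} to the union of the chains of different points, since its heights are uncontrolled. Instead we group the exponents $k_i$ into geometric blocks and build a tree one block at a time, from the bottom up. The gap between $a$ and $b$ pays for the heights and for the part of $E$ that is discarded.

\begin{proof}
Fix $q>1$ with $aq<b$, and $0<\sigma\le1$ with $\sigma q(q+1)/(q-1)\le b-aq$. Let $K_j=q^jK_0$, where $K_0\ge2$ is so large that for all $K\ge K_0$,
\begin{equation}\label{eq:K}
AqK^2+1\le K^3,\qquad 4+\frac{8AK}\sigma\le K^2,\qquad 2+\log_2C_0+5\log_2K\le\sigma K .
\end{equation}
Put $\eta_j=\frac12\prod_{i<j}K_i^{-5}$ and $d_j=\sum_{i<j}(\sigma K_{i+1}+1)$. Then
\begin{equation}\label{eq:budget}
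\log_2\frac{C_02^{d_{j+1}}}{\eta_{j+1}}\le\sigma(q+1)\sum_{i\le j}K_i\le bK_j-aK_{j+1}.
\end{equation}

Suppose that $D_E>\Lambda$ on more than half of $E$. We will bound $\Lambda$. Choose finitely many chains as in the definition of $D_E$, each with sum greater than $\Lambda$, whose smallest cubes cover at least half of $E$. Fix a generation finer than all their cubes. Let $\U_0$ consist of the cubes of this generation that lie in the smallest cube of one of the chains, and assign one such chain to each $U\in\U_0$.

Delete from each chain the terms with $k_i<K_0$; they add up to at most $AK_0$. If $K_j\le k_i<K_{j+1}$, give the cube $Q_i$ of that chain the \emph{label} $j$ and the \emph{value} $\vartheta_j(Q_i)$, where $\vartheta_j(Q)=\theta_Q(2^{K_j})$. In each chain the labels do not decrease as the cubes grow, at most $K_{j+1}$ cubes have label $j$, and the total value is at least $\Lambda_0:=\Lambda-AK_0$. All labels are less than some $J$. A cube with label $j$ satisfies
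\begin{equation}\label{eq:label}
|E\cap Q|\ge2^{-aK_{j+1}}|Q|,\qquad\vartheta_j(Q)\le A .
\end{equation}

For $0\le j\le J$ we construct a finite family $\U_j$ of disjoint cubes, a set $E_j\subset E\cap\bigcup\U_j$, and a finite family $\T_j$ of cubes, each contained in a member of $\U_j$. They come with numbers $t_Q$ for $Q\in\T_j$ and numbers $\Lambda_j,\Gamma_j$, and have the following properties.
\begin{itemize}
\item[(a)] $|E_j|\ge\eta_j|E|$.
\item[(b)] Each $U\in\U_j$ is assigned a final segment, possibly empty, of one of the labelled chains. Its cubes strictly contain $U$, have labels at least $j$, and have total value at least $\Lambda_j$.
\item[(c)] All heights in $\T_j$ are at most $d_j$, and \eqref{eq:tree} holds for $\T_j$ and $E_j$.
\item[(d)] For each $U\in\U_j$,
\[
\sum_{Q\in\T_j,\ Q\subset U}\theta_Q(t_Q)|E_j\cap Q|\ge\Gamma_j|E_j\cap U| .
\]
\end{itemize}
We start with $E_0=E\cap\bigcup\U_0$, $\T_0=\emptyset$ and $\Gamma_0=0$. Assume that stage $j<J$ has been constructed.

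\smallskip
\emph{Step 1: equalizing the values.}
For $U\in\U_j$, take the total value of the cubes with label $j$ in its chain, and round it down to a multiple of $1/K_j$. By \eqref{eq:K} there are at most $K_j^3$ possible results. So there is a subfamily $\U'\subset\U_j$, with a common result $v_j$, such that $E'=E_j\cap\bigcup\U'$ satisfies
\begin{equation}\label{eq:Eprime}
|E'|\ge K_j^{-3}\eta_j|E|=K_j^2\eta_{j+1}|E| .
\end{equation}
Let $\T'$ consist of the cubes of $\T_j$ that lie in members of $\U'$. Put
\[
\Lambda_{j+1}=\Lambda_j-v_j-1/K_j,\qquad\Gamma_{j+1}=\Gamma_j+\sigma v_j/4 .
\]
If $v_j=0$, we take $\U'$, $E'$ and $\T'$ as the next stage and delete the cubes with label $j$ from the chains. From now on assume that $v_j\ge1/K_j$.

For $U\in\U'$, let $\widehat U$ be the largest cube with label $j$ in its chain. Let $\mathcal V$ be the family of maximal cubes among the $\widehat U$. For each $V\in\mathcal V$ choose $U\in\U'$ with $\widehat U=V$, and assign to $V$ the part of the chain of $U$ with labels greater than $j$. This assignment satisfies (b) at stage $j+1$.

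\smallskip
\emph{Step 2: selecting cubes.}
Let $\G$ consist of the cubes that have label $j$ in the chain of some $U\in\U'$ and satisfy $\vartheta_j(Q)\ge v_j/(2K_{j+1})$. Each cube of $\G$ lies in a member of $\mathcal V$. It strictly contains a member of $\U'$, so it is not contained in any member of $\U'$. In each chain, the cubes with label $j$ that were left out have total value at most $v_j/2$. Hence $\sum_{Q\in\G}\vartheta_j(Q)\chi_Q\ge v_j/2$ on $E'$.

Let $\G'$ consist of those $Q\in\G$ for which
\[
\sum_{Q'\in\G,\ Q'\supsetneq Q}\vartheta_j(Q')<\sigma v_j/2 .
\]
Every chain in $\G'$ has at most $\sigma K_{j+1}+1$ members. Moreover,
\begin{equation}\label{eq:Gprime}
\frac{\sigma v_j}2\,\chi_{E'}\le\sum_{Q\in\G'}\vartheta_j(Q)\chi_Q\le\frac{\sigma v_j}2+A .
\end{equation}

\smallskip
\emph{Step 3: discarding depleted cubes.}
Call $Q\in\G'$ \emph{depleted} if $|E'\cap Q|<\eta_{j+1}|E\cap Q|$. By \eqref{eq:Gprime}, \eqref{eq:Eprime}, \eqref{eq:K} and $v_j\ge1/K_j$,
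\[
\sum_{Q\text{ depleted}}\vartheta_j(Q)|E'\cap Q|\le\eta_{j+1}\Big(\frac{\sigma v_j}2+A\Big)|E|\le\frac{\sigma v_j}8|E'| .
\]
Let $\U_{j+1}$ consist of those $V\in\mathcal V$ for which
\begin{equation}\label{eq:goodV}
\sum_{Q\subset V,\ Q\text{ depleted}}\vartheta_j(Q)|E'\cap Q|\le\frac{\sigma v_j}4|E'\cap V| .
\end{equation}
Put $E_{j+1}=E'\cap\bigcup\U_{j+1}$. Chebyshev's inequality gives $|E_{j+1}|\ge|E'|/2$, so (a) holds.

Let $\T_{j+1}$ consist of the cubes of $\T'$ and the undepleted cubes of $\G'$ that lie in members of $\U_{j+1}$. The old cubes keep their numbers $t_Q$, and the new ones get $t_Q=2^{K_j}$. Property (d) follows from (d) at stage $j$, together with \eqref{eq:Gprime} and \eqref{eq:goodV}.

To check (c), note that an old cube $Q$ keeps its height and has $E_{j+1}\cap Q=E_j\cap Q$. A new cube has height at most $d_j+\sigma K_{j+1}+1=d_{j+1}$. Since it is not depleted, \eqref{eq:label} and \eqref{eq:budget} give
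\[
t_Q^b\,|E_{j+1}\cap Q|=2^{bK_j}|E'\cap Q|\ge\eta_{j+1}2^{bK_j-aK_{j+1}}|Q|\ge C_02^{d_{j+1}}|Q| .
\]
This completes the construction.

\smallskip
At stage $J$ the family $\U_J$ is not empty, by (a), and all the assigned chains are empty. So $\Lambda_J\le0$. By (c), (d) and Lemma~\ref{lem:tree}, $\Gamma_J\le C_1$. Therefore
\[
\Lambda\le AK_0+\sum_{j<J}\Big(v_j+\frac1{K_j}\Big)\le AK_0+\frac{4C_1}\sigma+\sum_{j\ge0}\frac1{K_j}.
\]
Any $\Lambda$ larger than the right-hand side has the required property.
\end{proof}

\subsection*{Construction of $h$}
Let $S_0=R_1$ and $S_{l+1}=\{y\in S_l:D_{S_l}(y)>\Lambda\}$. By Lemma~\ref{lem:peel}, $|S_l|\le2^{-l}|R|$. Put $h=l$ on $S_l\setminus S_{l+1}$, and $h=0$ on the null set $\bigcap_lS_l$. If $y\in S_l\setminus S_{l+1}$, then $\{h\ge h(y)\}$ equals $S_l$ up to a null set, and $D_{S_l}(y)\le\Lambda$. So \eqref{eq:dens} implies \eqref{eq:B} with $B=\Lambda$. This proves Theorem~\ref{thm:nec}.\qed

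\section{Proof of Corollary~\ref{cor:sing}}\label{sec:cor}

By Theorem~\ref{thm:main}, it suffices to show that \eqref{eq:pot} implies $\iota(w)=\infty$, and that $\iota(w)>0$ implies \eqref{eq:pot}.

On a cube $Q$ we have $M\nu\le\max\{M(\chi_{3Q}\nu),3^nm_Q\}$. The weak $(1,1)$ inequality for measures therefore gives
\[
\theta_Q(s)\lesssim\nu(3Q)/|Q|\lesssim m_Q,\qquad s\ge3^nm_Q .
\]
In particular, $w\in A_1^*$. Assume \eqref{eq:pot} and take $h$ constant. For almost every $y\in R_t$, all cubes of $\D(R)$ containing $y$ have $m_Q\le t$. The terms of \eqref{eq:B} with $2^{k_i}<3^n$ add up to at most $Ct$. The others add up to at most
\[
C\sum_i\frac{\nu(3Q_i)}{|Q_i|}\lesssim\int_{\rn}\frac{d\nu(x)}{|x-y|^n}\lesssim w(y)\le t .
\]
So $w\in\B_a$ for every $a$.

Conversely, suppose that $w\in\B_a$ for some $a>0$. Fix $Q$ and $s>\nu(Q)/|Q|$. Since $\nu$ is singular, the maximal cubes $P\in\D(Q)$ with $\nu(P)>s|P|$ cover $\nu$-almost all of $Q$. Each satisfies $\nu(P)\le2^ns|P|$ and lies in $\{w>s\}$. Hence $\theta_Q(t)\ge2^{-n}\nu(Q)/|Q|$ for every $t$.

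For almost every $y\in R_t$, the set in \eqref{eq:dens} has positive measure for all cubes of $\D(R)$ containing $y$. So every chain satisfies \eqref{eq:dens} if the $k_i$ are large enough. Letting $t$ run over the powers of $2$, we get
\[
\sum_{y\in Q\in\D(R)}\frac{\nu(Q)}{|Q|}\lesssim w(y)\qquad\text{for almost every }y\in R .
\]
Now let $R$ run over the $3^n$ dyadic grids. Any two points $x\ne y$ lie in a cube $Q$ from one of these grids with $|Q|\lesssim|x-y|^n$, and \eqref{eq:pot} follows.\qed

\appendix

\section{Proof of Theorem~\ref{thm:ex}}\label{sec:example}

We place truncated copies of $|x|^{-1}$ in the gaps of a Cantor set. Let $\Cc$ be the union of the intervals $[c,c+1)$ over the integers $c\ge0$ whose digits in base $4$ are all $0$ or $3$. An interval of \emph{order} $k\ge1$ is an interval $I=[4^ki,4^k(i+1))$, $i\in\mathbb Z$, that meets $\Cc$. Then $|\Cc\cap I|=2^k$, and the middle half of $I$ is a gap of $\Cc$.

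Let $c_I$ be the center of $I$, and let $\epsilon_k=1/(8k\log(ek))$. The \emph{peak} of $I$ is the interval $|x-c_I|<\epsilon_k4^k$. Its distance from $\Cc$ is at least $4^k/8$. Given a nondecreasing sequence $L_k\ge1$, define
\[
w(x)=\min\Big\{L_k,\frac{\epsilon_k4^k}{|x-c_I|}\Big\}
\]
on the peak of each interval $I$ of order $k$, and $w=1$ elsewhere. We prove two claims.
\begin{itemize}
\item[(I)] If $L_k^a\ge2^k$ for all large $k$, then \eqref{eq:Wa} fails for $M$. Hence $w\notin\B_a$, by Theorem~\ref{thm:suff}.
\item[(II)] If $L_k^a\le C2^{k-\sqrt k}$ for all $k$, then $w\in\B_a$. Hence \eqref{eq:Wa} holds for $M$.
\end{itemize}
These imply the theorem. The choice $L_k=2^{k/\gamma}$ gives $\iota(w)=\gamma$, and for $\gamma=1$ the inequality $(W_1)$ fails. The choice $L_k=2^{k-\sqrt k}$ gives $\iota(w)=1$, and $(W_1)$ holds.

\subsection*{Proof of (I)}
Let $f=\chi_{\Cc\cap[0,4^N)}$, so that $\int fw=2^N$. There are $2^{N-k}$ intervals of order $k$ in $[0,4^N)$, and $Mf\ge2^{-k}$ on each of them. For large $k$, the part of the peak where $2^{k-1}<w^a\le2^k$ has $\mu_a$-measure at least $c\,\epsilon_k2^k$. Hence
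\[
\mu_a(\{w^aMf>1/2\})\gtrsim2^N\sum_{k_0\le k\le N}\epsilon_k,
\]
and the series $\sum\epsilon_k$ diverges.

\subsection*{Proof of (II)}
Let $k\ge1$, and let $Q$ be an interval with $4^{k-1}<|Q|\le4^k$ and $\dist(Q,\Cc)\le4^k$. It meets only peaks of order $j\le k+2$, and at most $C2^{k-j}$ peaks of order $j$. So for $s\ge1$,
\begin{equation}\label{eq:ex}
\theta_Q(s)\lesssim\sum_{j\le k+2}2^{j-k}\epsilon_j\lesssim\epsilon_k,
\qquad\text{and}\qquad\theta_Q(s)=0\ \text{ if }s\ge L_{k+2}.
\end{equation}
This applies to every interval that meets two peaks. On any other interval, $w$ has the form $\max\{1,\min\{L,c/|x-x_0|\}\}$, and such functions are uniformly in $A_1^*$. Hence $w\in A_1^*$.

Take $h=-\dist(\cdot,\Cc)$, and consider a chain as in Definition~\ref{def:B}. Since $w\ge1$, we have $t\ge1$. Let $l\ge1$ be the least integer with $\dist(y,\Cc)\le4^l$.

First consider the intervals of the chain with $|Q_i|\le4^{l-1}$. The largest of them meets at most one peak, so on it $w$ has the form above. Then $\theta_{Q_i}(2^{k_i}t)\le2c/|Q_i|$. This term vanishes unless $Q_i$ contains a point where $w>2t$. As $w(y)\le t$, this forces $|Q_i|\ge c/(2t)$. So these terms add up to at most $8t$.

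Each remaining interval satisfies $4^{k-1}<|Q_i|\le4^k$ for some $k\ge l$, and there are at most two for each $k$. The set $\{h\ge h(y)\}$ lies within distance $4^l$ of $\Cc$, so its density in $Q_i$ is at most $C2^{l-k}$. By \eqref{eq:dens}, $2^{ak_i}\gtrsim2^{k-l}$. By \eqref{eq:ex}, the corresponding term vanishes unless
\[
2^{k-l}\lesssim L_{k+2}^a\lesssim2^{k-\sqrt k},
\]
which implies $k\le Cl^2$. These terms therefore add up to at most $C\sum_{l\le k\le Cl^2}\epsilon_k$, and this is bounded independently of $l$. Thus \eqref{eq:B} holds.\qed

\begin{thebibliography}{99}

\bibitem{BYY} F. Bu, D. Yang and W. Yuan, \emph{Sharp weak-type inequalities for scalar and matrix weights}, arXiv:2611.22671.

\bibitem{CL} X. Cen and P. Lu, \emph{Sharp matrix-weighted estimates for the Christ--Goldberg maximal operator}, arXiv:2611.39524.

\bibitem{CoR} R. R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. \textbf{79} (1980), 249--254.

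\bibitem{CR} J. M. Conde-Alonso and G. Rey, \emph{A pointwise estimate for positive dyadic shifts and some applications}, Math. Ann. \textbf{365} (2016), 1111--1135.

\bibitem{CIMPR} D. Cruz-Uribe, J. Isralowitz, K. Moen, S. Pott and I. P. Rivera-R\'ios, \emph{Weak endpoint bounds for matrix weights}, Rev. Mat. Iberoam. \textbf{37} (2021), 1513--1538.

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez, \emph{Weighted weak-type inequalities and a conjecture of Sawyer}, Int. Math. Res. Not. (2005), no.~30, 1849--1871.

\bibitem{CS} D. Cruz-Uribe and B. Sweeting, \emph{Weighted weak-type inequalities for maximal operators and singular integrals}, arXiv:2311.00828.

\bibitem{DLR} C. Domingo-Salazar, M. Lacey and G. Rey, \emph{Borderline weak-type estimates for singular integrals and square functions}, Bull. Lond. Math. Soc. \textbf{48} (2016), 63--73.

\bibitem{LLOR1} A. K. Lerner, K. Li, S. Ombrosi and I. P. Rivera-R\'ios, \emph{On the sharpness of some quantitative Muckenhoupt--Wheeden inequalities}, arXiv:2310.06718.

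\bibitem{LLOR2} A. K. Lerner, K. Li, S. Ombrosi and I. P. Rivera-R\'ios, \emph{On some improved weighted weak type inequalities}, arXiv:2402.00506.

\bibitem{LN} A. K. Lerner and F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. \textbf{37} (2019), 225--265.

\bibitem{LOP} K. Li, S. Ombrosi and C. P\'erez, \emph{Proof of an extension of E. Sawyer's conjecture about weighted mixed weak-type estimates}, Math. Ann. \textbf{374} (2019), 907--929.

\bibitem{MB} D. W. Matula and L. L. Beck, \emph{Smallest-last ordering and clustering and graph coloring algorithms}, J. Assoc. Comput. Mach. \textbf{30} (1983), 417--427.

\bibitem{Moon} K. H. Moon, \emph{On restricted weak type $(1,1)$}, Proc. Amer. Math. Soc. \textbf{42} (1974), 148--152.

\bibitem{MW} B. Muckenhoupt and R. L. Wheeden, \emph{Some weighted weak-type inequalities for the Hardy--Littlewood maximal function and the Hilbert transform}, Indiana Univ. Math. J. \textbf{26} (1977), 801--816.

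\bibitem{Saw} E. Sawyer, \emph{A weighted weak type inequality for the maximal function}, Proc. Amer. Math. Soc. \textbf{93} (1985), 610--614.

\bibitem{Sw} B. Sweeting, \emph{On those weights satisfying a weak-type inequality for the maximal operator and fractional maximal operator}, arXiv:2410.04031.

\bibitem{WZ} D. Wang and Q. Zhang, \emph{Properties and applications of Lorentz--Muckenhoupt classes}, arXiv:2608.17918.

\end{thebibliography}

\end{document}
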